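\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Min}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title[Cubic equations with $h$-invariant at least $14$]{A short proof of the asymptotic formula for cubic equations with $h$-invariant at least $14$}
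\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bernert's asymptotic formula for the number of integer zeros of a cubic polynomial whose cubic part has $h$-invariant at least $14$. Van der Corput differencing along a suitably dilated lattice gives one mean square estimate which covers all of the minor arcs. The same estimate yields the convergence of the singular series and of the singular integral. Neither Weyl's inequality for cubic sums nor an average over the modulus is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\in\Z[x_1,\dots,x_n]$ be a polynomial of degree $3$ with cubic part $C$. The equation $\phi(\bx)=0$ can be soluble in integers only if the \textit{Necessary Congruence Condition} holds:

\smallskip
(NCC) The polynomial $\phi$ has a zero modulo every prime power.
\smallskip

\noindent A converse requires some hypothesis on $C$. Davenport and Lewis \cite{dl} formulated one in terms of the invariant $h(C)$, the least codimension of a linear subspace of $\Q^n$ on which $C$ vanishes. They proved that the NCC suffices when $h(C)\ge17$, and Pleasants \cite{pleasants} lowered this bound to $16$. Bernert \cite{bernert} reached $14$ by adapting Heath-Brown's work \cite{hb14} on cubic forms in $14$ variables.

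For forms, Bonolis, Browning, Glas and Wang \cite{bbgw} have since shown that ten variables guarantee a non-trivial zero. Their analysis is carried out under the assumption that no such zero exists, so it does not give the asymptotic formula considered here. For that formula we know of no proof other than the one in \cite{bernert}, and our purpose is to give a simpler one.

For $\bz\in\R^n$ put $\cB=\prod_{i=1}^n[z_i-1,z_i+1]$ and
\[N(P)=\#\{\bx\in\Z^n\cap P\cB:\phi(\bx)=0\}.\]
We call $\bz$ \textit{suitable} if $C(\bz)=0$ and one of the derivatives $\partial C/\partial x_i$ has no zero in $\cB$. The centre chosen in \cite[Section 4]{bernert} has this property. With
\[S(q,a)=\sum_{\br\bmod q}e\Big(\frac{a\phi(\br)}{q}\Big),\qquad I(\gamma)=\int_{\cB}e(\gamma C(\bt))\,d\bt,\]
the singular series and the singular integral are
\[\mathfrak{S}=\sum_{q=1}^\infty\sum_{\substack{0\le a<q\\(a;q)=1}}\frac{S(q,a)}{q^n},\qquad\mathfrak{I}=\int_{\R}I(\gamma)\,d\gamma.\]

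\begin{theorem}\label{thm}
Suppose that $h(C)\ge14$. Then suitable points exist. If $\bz$ is any one of them, then $\mathfrak{S}$ and $\mathfrak{I}$ converge absolutely and
\[N(P)=\mathfrak{S}\cdot\mathfrak{I}\cdot P^{n-3}+\mathcal{O}\big(P^{n-3-\frac1{52}+\eps}\big).\]
Moreover $\mathfrak{I}>0$. If $\phi$ satisfies the NCC, then also $\mathfrak{S}>0$, so that $\phi$ has an integer zero.
\end{theorem}

This contains \cite[Theorem 1]{bernert}, where $\phi$ is also assumed to be non-degenerate. It contains the theorem of \cite{hb14} as well, because a cubic form in $n\ge14$ variables without a non-trivial rational zero would have $h(C)=n$. We keep $\phi$ fixed throughout and do not treat the explicit bounds for the least solution which are also obtained in \cite{bernert}.

Let us explain where the saving comes from. The argument of \cite{bernert}, like that of \cite{hb14}, rests on three estimates: Weyl's inequality, a pointwise van der Corput bound and a mean square van der Corput bound. The last of these involves two applications of Davenport's Shrinking Lemma, a factorization of the modulus $q$ according to the minors of the Hessian, and an average over $q$. The first and the last estimate are then patched together according to the sizes of $q$ and $|\alpha-a/q|$.

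The source of these complications is that differencing with short shifts $\bh$ works poorly when $\alpha$ is rather close to a fraction $a/q$ with small denominator. We use the shifts $m\bh$ instead. This does not change the rank of the Hessian, but it replaces $\alpha$ by $m\alpha$, and a suitable $m$ coprime to $q$ moves $m\alpha$ to the right distance from $ma/q$ (Lemma \ref{lem.dilation}). One mean square estimate (Lemma \ref{lem.meansquare}) then does all the work. The $p$-adic part of the proof is also shortened, by using the rank of the Hessian.

Several ingredients are due to others. The gain from averaging over $\alpha$ is Heath-Brown's idea \cite{hb14}. The counting argument in Lemma \ref{lem.quadratic} is Bernert's proof \cite{bernert_ss} of the Shrinking Lemma. Deducing the convergence of $\mathfrak{S}$ and $\mathfrak{I}$ from a minor arc bound is a device found in Birch's paper \cite{birch}. Dilated shifts are not new either. They underlie the $q$-analogue of van der Corput's method in \cite{hb94}, where $m$ divides the modulus, and Diao and Wurzinger \cite{dw} have recently used dilated differencing in the setting of Birch's theorem (we know their argument through the account in \cite{friable}). What we add is the choice of $m$ in Lemma \ref{lem.dilation} and its combination with Heath-Brown's average. Apart from textbook facts, the proof quotes only the two classical theorems on $p$-adic forms stated in Section \ref{sec.series}.

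\subsection*{Notation}

We write $e(t)=e^{2\pi it}$. For a vector or a number, $|\bx|$ is the maximum norm and $\|\bx\|$ is the distance in this norm to the nearest integer point. Sums over vectors run over integer vectors, and boxes have sides parallel to the axes. Implied constants may depend on $\phi$, $\bz$ and $\eps$, where $\eps>0$ is arbitrarily small and need not be the same at each occurrence. The parameter $P$ is always sufficiently large.

\subsection*{Setup}

From now on we assume that $h(C)\ge14$. We have
\[N(P)=\int_{\R/\Z}S(\alpha)\,d\alpha,\qquad\text{where}\quad S(\alpha)=\sum_{\bx\in P\cB}e(\alpha\phi(\bx)).\]
For a positive integer $H$ we define the major arcs by
\[\Maj(H)=\{\alpha\in\R/\Z:\|q\alpha\|\le H^{9/2}P^{-3}\text{ for some }1\le q\le H^3\}.\]
The minor arcs $\Min(H)$ are their complement.

Let $M(\bx)=(\partial^2C/\partial x_i\partial x_j)$ be the Hessian matrix of $C$ and let $r(\bx)$ be its rank. The entries of $M(\bx)$ are integral linear forms in $\bx$. The trilinear form $\bu^TM(\bx)\bv$ is symmetric in $\bu,\bx,\bv$, and
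\begin{equation}\label{eq.euler}
\bv^TM(\bx)\bv=2\,\bx\cdot\nabla C(\bv),\qquad\bv^TM(\bv)\bv=6C(\bv).
\end{equation}

\section{Davenport's Geometric Condition}

The hypothesis on $h(C)$ enters through the following lemma, which goes back to Davenport \cite{davenport} and Davenport and Lewis \cite{dl}. The formulation of their argument by tangent spaces is due to Rydin Myerson \cite{myerson}; see also \cite[Section 3]{bbgw}.

\begin{lemma}\label{lem.geometric}
For $0\le r\le n$ and $H\ge1$ we have
\[\#\{\bx\in\Z^n:|\bx|\le H,\ r(\bx)=r\}\ll H^{n-14+r}.\]
In particular, there is some $\bx_0\in\Z^n$ with $r(\bx_0)\ge14$.
\end{lemma}

\begin{proof}
Let $V\subset\mathbb{C}^n$ be the variety on which $M$ has rank at most $r$, and let $\bx\in\Z^n$ have $r(\bx)=r$. Consider the rational subspaces
\[K=\ker M(\bx),\qquad T=\{\bt\in\Q^n:\bu^TM(\bt)\bv=0\text{ for all }\bu,\bv\in K\}.\]
By \eqref{eq.euler}, $C$ vanishes on $T\cap K$. Hence $\dim T-r\le\dim(T\cap K)\le n-14$.

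Write the bilinear forms $M(\cdot)$ in a basis whose last $n-r$ vectors span $K$. Then $M(\bx)$ consists of an invertible $r\times r$ block $M_0$ and zeros elsewhere. For $i,j>r$, the minor of $M(\bx+\bt)$ with rows $1,\dots,r,i$ and columns $1,\dots,r,j$ equals
\[\det M_0\cdot M(\bt)_{ij}+(\text{terms of degree at least $2$ in }\bt).\]
These minors vanish on $V$, so the tangent space of $V$ at $\bx$ lies in $T\otimes\mathbb{C}$. Thus $\bx$ lies on an irreducible component of $V$ of dimension at most $n-14+r$. There are finitely many components, and a fixed affine variety of dimension $d$ has $\mathcal{O}(H^d)$ integer points with $|\bx|\le H$. This proves the bound. It follows that only $\mathcal{O}(H^{n-1})$ integer points with $|\bx|\le H$ have $r(\bx)\le13$, which gives the last assertion.
\end{proof}

\section{The major arcs}

Let $\Omega$ be the set of triples $(q,a,\gamma)$ with coprime integers $0\le a<q$ and $\gamma\in\R$. Integration over $\Omega$ means summation over $q$ and $a$ and integration over $\gamma$. Put
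\[G(q,a,\gamma)=q^{-n}S(q,a)I(\gamma),\qquad\Omega(H)=\{(q,a,\gamma)\in\Omega:q\le H^3,\ q|\gamma|\le H^{9/2}\}.\]
The set $\Omega(H)$ has measure at most $2H^{15/2}$.

\begin{lemma}\label{lem.major}
Let $H\le P^{1/3}$. Then $(q,a,\gamma)\mapsto\alpha=a/q+\gamma P^{-3}$ is a bijection from $\Omega(H)$ to $\Maj(H)$, and
\[\int_{\Omega(H)}\big|P^{-n}S(\alpha)-G(q,a,\gamma)\big|\ll\frac{H^{12}}{P}.\]
\end{lemma}

\begin{proof}
The map is onto, as one sees by reducing fractions to lowest terms. Distinct fractions $a/q$ and $a'/q'$ are at least $1/(qq')$ apart modulo $1$. The radii of their arcs add up to $H^{9/2}P^{-3}(q+q')/(qq')$, which is smaller, so the map is injective.

For $\bx\in P\cB$ we have $\gamma P^{-3}\phi(\bx)=\gamma C(\bx/P)+\mathcal{O}(|\gamma|/P)$. The points $\bx/P$ with $\bx\equiv\br\pmod q$ form a grid of mesh $q/P\le1$. Comparing a Riemann sum with its integral gives
\[\sum_{\substack{\bx\in P\cB\\ \bx\equiv\br\ (q)}}e(\gamma P^{-3}\phi(\bx))=\frac{P^n}{q^n}\left(I(\gamma)+\mathcal{O}\Big(\frac{q(1+|\gamma|)}{P}\Big)\right).\]
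We multiply by $e(a\phi(\br)/q)$ and sum over $\br$ to find that $P^{-n}S(\alpha)-G\ll H^{9/2}/P$ on $\Omega(H)$. Integration completes the proof.
\end{proof}

\section{The singular integral}

Convergence will be proved in Section \ref{sec.synthesis}. Here we choose the box and deal with positivity.

\begin{lemma}\label{lem.box}
There is a suitable point $\bz$, and $|\bz|$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
Fix $\bu\in\Q^n$ with $C(\bu)\ne0$, and suppose that all real zeros of $C$ are singular. Then for each $\bv\in\R^n$ the cubic $t\mapsto C(\bv+t\bu)$ has no simple real root, so it equals $C(\bu)(t+l(\bv))^3$ for some real number $l(\bv)$. The coefficient of $t^2$ shows that $l$ is a rational linear form. Taking $t=0$ we get $h(C)=1$, a contradiction.

Hence there is a real zero $\bz_0$ of $C$ at which some $\partial C/\partial x_i$ takes a value $c\ne0$. On the box with centre $\bz=t\bz_0$ this derivative is $ct^2+\mathcal{O}(t)$ as $t\to\infty$, so $\bz$ is suitable for all large $t$.
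\end{proof}

We now fix any suitable $\bz$, and number the variables so that $\partial C/\partial x_1$ has no zero in $\cB$. By homogeneity,
\begin{equation}\label{eq.derivative}
\Big|\frac{\partial\phi}{\partial x_1}\Big|\gg P^2\quad\text{and}\quad|\nabla\phi|\ll P^2\quad\text{on }P\cB.
\end{equation}

\begin{lemma}\label{lem.integral}
If $\mathfrak{I}$ converges absolutely, then $\mathfrak{I}>0$.
\end{lemma}

\begin{proof}
The function $I$ is the Fourier transform of the image under $C$ of Lebesgue measure on $\cB$. By Fourier inversion this image has a continuous density, whose value at $0$ is $\mathfrak{I}$. Therefore
\[\mathfrak{I}=\lim_{\tau\to0^+}\frac1{2\tau}\operatorname{vol}\{\bx\in\cB:|C(\bx)|\le\tau\}.\]
By the Implicit Function Theorem, for all $(x_2,\dots,x_n)$ in a fixed neighbourhood of $(z_2,\dots,z_n)$ there is a zero of $C$ with $|x_1-z_1|\le\frac12$. Around it we have $|C|\le\tau$ on an $x_1$-interval of length $\gg\tau$. So the volume is $\gg\tau$.
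\end{proof}

\section{The minor arcs}

In this section $H$ is an integer with $1\le H\le P^{0.39}$, and we put
\[\delta=\frac{H^2}{P^2},\qquad\kappa=\frac{H^{3/2}}{P^3}.\]
Thus $\alpha\in\Min(H)$ means that $\|q\alpha\|>H^3\kappa$ for $1\le q\le H^3$. We call a real number $\lambda$ \textit{well spaced} if
\[\|k\lambda\|\ge\delta\quad\text{for all integers }1\le k\le H^3.\]

\subsection{Preliminaries}

We first bound the quadratic sums which arise from one differencing step.

\begin{lemma}\label{lem.quadratic}
Let $\lambda$ be well spaced and let $\bh\in\Z^n$ with $|\bh|\le H$. Let $g$ be a real polynomial of degree at most $2$ with Hessian matrix $\lambda M(\bh)$, and let $\mathcal{R}$ be a box with sides of length at most $2P$. Then
\[\sum_{\bx\in\mathcal{R}}e(g(\bx))\ll P^{n+\eps}H^{-r(\bh)}.\]
\end{lemma}

\begin{proof}
Write $A=\lambda M(\bh)$, $r=r(\bh)$ and
\[\mathcal{D}=\Big\{\bd\in\Z^n:|\bd|\le4P,\ \|A\bd\|\le\frac1{10nP}\Big\}.\]
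The difference $g(\bx+\bd)-g(\bx)$ is $\bx\cdot A\bd$ plus a term independent of $\bx$. Squaring and summing geometric series, we obtain
\[\Big|\sum_{\bx\in\mathcal{R}}e(g(\bx))\Big|^2\ll\sum_{|\bd|\le2P}\prod_{i=1}^n\min\big(P,\|(A\bd)_i\|^{-1}\big)\ll(P\log P)^n\,\#\mathcal{D}.\]
For the second step, cut $(\R/\Z)^n$ into cubes of side $1/\lceil10nP\rceil$. Each cube contains $A\bd$ for at most $\#\mathcal{D}$ of the vectors $\bd$, since the difference of two such vectors lies in $\mathcal{D}$. It remains to show that $\#\mathcal{D}\ll P^nH^{-2r}$, and here we follow \cite{bernert_ss}.

For $\bd\in\mathcal{D}$ let $\bd^*$ be the integer vector nearest to $A\bd$. As $A$ is symmetric, any $\bd_1,\bd_2\in\mathcal{D}$ satisfy
\[|\bd_1\cdot\bd_2^*-\bd_2\cdot\bd_1^*|\le2n\cdot\frac{4P}{10nP}<1,\]
so this integer is zero. The group $\Lambda\subset\Z^{2n}$ generated by the vectors $(\bd,\bd^*)$ is therefore isotropic for the standard symplectic form, and has rank at most $n$.

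Let $\ell=\lceil cP/H^2\rceil$ with a large constant $c$. The vectors $(\bd,\bd^*)$ fall into at most $\ell^n$ classes modulo $\ell\Lambda$. If $\bd_1,\bd_2$ give the same class, then $\bw=(\bd_1-\bd_2)/\ell$ and $(\bd_1^*-\bd_2^*)/\ell$ are both integer vectors. Hence
\[|\bw|\le\frac{8H^2}{c},\qquad|M(\bh)\bw|\le H^3,\qquad\|\lambda M(\bh)\bw\|\le\frac1{5nP\ell}<\delta.\]
Since $\lambda$ is well spaced, this forces $M(\bh)\bw=\mathbf{0}$. A vector in this kernel is determined by a suitable set of $n-r$ coordinates, which leaves $\mathcal{O}(H^{2(n-r)})$ possibilities for $\bw$. As $H^2\le P$, we conclude that $\#\mathcal{D}\ll\ell^nH^{2(n-r)}\ll P^nH^{-2r}$.
\end{proof}

\subsection{Choosing the dilation}

A point of the minor arcs need not be well spaced, but it has a multiple of controlled size which is.

\begin{lemma}\label{lem.dilation}
For each $\alpha\in\Min(H)$ there is a positive integer $m\ll PH^{-5/2}\log(2H)$ such that $m\beta$ is well spaced whenever $|\beta-\alpha|\le\kappa/2$.
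\end{lemma}

\begin{proof}
Let $J=[\alpha-\kappa/2,\alpha+\kappa/2]$. Since $H^{5/2}\le P$, we may take $m=1$ if all points of $J$ are well spaced. Otherwise $|q\beta_0-a|<\delta$ for some $\beta_0\in J$ and some integers $a$ and $1\le q\le H^3$, which we may assume to be coprime. Put $\eta=|q\alpha-a|$. Then $\eta>H^3\kappa\ge q\kappa$, so that
\[\eta/2\le|q\beta-a|\le2\eta\qquad(\beta\in J).\]
Taking $\beta=\beta_0$ shows that $\eta<2\delta$.

Let $p$ be the least prime not dividing $q$. By Chebyshev's estimate, $p\ll\log(2H)$. Let $m$ be the power of $p$ with $2\delta\le m\eta<2p\delta$. Then
\[m<\frac{2p\delta}{H^3\kappa}=2pPH^{-5/2},\]
as required. For $\beta\in J$ we have
\[m\beta=\frac{ma}{q}+\theta,\qquad(ma;q)=1,\qquad\delta\le q|\theta|\le4p\delta.\]
Now let $1\le k\le H^3$. Since $H^3\delta\le P^{-0.05}$, we have $8pH^3\delta\le1$ and hence $k|\theta|\le1/(2q)$. If $q\nmid k$, it follows that $\|km\beta\|\ge1/(2q)\ge\delta$. If $q\mid k$, then $\|km\beta\|=k|\theta|\ge q|\theta|\ge\delta$.
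\end{proof}

\subsection{A mean square average via dilated differencing}

In the following estimate, differencing saves a factor $H^{14}$ and the integration saves a further $H^{3/2}$.

\begin{lemma}\label{lem.meansquare}
For each $\alpha\in\Min(H)$ we have
\[\int_{\alpha-\kappa/4}^{\alpha+\kappa/4}|S(\beta)|^2\,d\beta\ll\kappa P^{2n+\eps}H^{-31/2}.\]
\end{lemma}

\begin{proof}
Take $m$ from Lemma \ref{lem.dilation} and put $L=\lceil P^{1+\eps}H^{-3/2}\rceil$. Then $mH\ll P$ and $mH\ll LP^{-\eps/2}$. Let $f_\beta(\bx)$ be $e(\beta\phi(\bx))$ for $\bx\in P\cB$ and $0$ otherwise, and put
\[F_\beta(\bx)=\sum_{\bh\in\{1,\dots,H\}^n}f_\beta(\bx+m\bh),\qquad\text{so that}\qquad H^nS(\beta)=\sum_{\bx\in\Z^n}F_\beta(\bx).\]
Only vectors with $|\bx|\ll P$ contribute. They lie in $\mathcal{O}(LP^{n-1})$ cosets of the group $\Z L\be_1$, where $\be_1=(1,0,\dots,0)$. Applying Cauchy--Schwarz to the sum over these cosets gives
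\begin{equation}\label{eq.cauchy}
H^{2n}|S(\beta)|^2\ll LP^{n-1}\sum_{j\in\Z}\sum_{\bx\in\Z^n}F_\beta(\bx+jL\be_1)\overline{F_\beta(\bx)}.
\end{equation}
Fix a smooth function $\omega\colon\R\to[0,1]$ which equals $1$ on $[-\frac14,\frac14]$ and vanishes outside $[-\frac12,\frac12]$. We multiply \eqref{eq.cauchy} by $\omega((\beta-\alpha)/\kappa)$ and integrate over $\beta$.

The part of the double sum with $j\ne0$ consists of $\mathcal{O}(P^{n+1}H^{2n})$ exponentials $e(\beta\Delta)$, where
\[\Delta=\phi(\by')-\phi(\by),\qquad\by,\by'\in P\cB,\qquad|\by'-\by-jL\be_1|\le mH.\]
The Mean Value Theorem and \eqref{eq.derivative} give $|\Delta|\gg LP^2\ge P^\eps/\kappa$. The Fourier transform of $\omega$ decays faster than any power, so these terms contribute $\mathcal{O}(\kappa)$ in total to the integral of the double sum.

For $j=0$ we expand the square to get
\[\sum_{\bx}|F_\beta(\bx)|^2\le H^n\sum_{|\bh|\le H}\Big|\sum_{\bx}f_\beta(\bx+m\bh)\overline{f_\beta(\bx)}\Big|.\]
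The inner sum runs over the box $P\cB\cap(P\cB-m\bh)$, and its phase $\beta(\phi(\bx+m\bh)-\phi(\bx))$ has Hessian matrix $m\beta M(\bh)$. On the range of integration $m\beta$ is well spaced. Lemmas \ref{lem.quadratic} and \ref{lem.geometric} therefore give
\[\sum_{\bx}|F_\beta(\bx)|^2\ll H^n\sum_{r=0}^nH^{n-14+r}\cdot P^{n+\eps}H^{-r}\ll P^{n+\eps}H^{2n-14}.\]
Altogether, the integral in the lemma is $\ll\kappa LP^{2n-1+\eps}H^{-14}\ll\kappa P^{2n+2\eps}H^{-31/2}$.
\end{proof}

\section{The singular series}\label{sec.series}

We use two classical theorems, valid for every prime $p$. A quadratic form over $\Q_p$ in at least $5$ variables has a non-trivial zero \cite[Chapter IV, Theorem 6]{serre}. The same holds for a cubic form over $\Q_p$ in at least $10$ variables, by Demyanov \cite{demyanov} for $p\ne3$ and Lewis \cite{lewis} in general.

As in \cite{dl} and \cite{bernert}, we look for a non-singular zero by expanding $\phi$ about a singular one. The point $\bx_0$ of Lemma \ref{lem.geometric} removes most of the case distinctions.

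\begin{lemma}\label{lem.padic}
If $\phi$ satisfies the NCC, then it has a non-singular zero in $\Z_p^n$ for every prime $p$.
\end{lemma}

\begin{proof}
By compactness, $\phi$ has a zero $\ba\in\Z_p^n$. Suppose that all zeros in $\Z_p^n$ are singular. Then
\[\phi(\ba+\by)=Q(\by)+C(\by)\]
with a quadratic form $Q$. We first arrange that $Q\ne0$. If $Q=0$, apply the theorem of Demyanov and Lewis on a complement of $\ker M(\bx_0)$ in $\Q_p^n$, which has dimension at least $14$. This gives $\bv\in\Z_p^n$ with $C(\bv)=0$ and $M(\bv)\bx_0=M(\bx_0)\bv\ne\mathbf{0}$. We replace $\ba$ by the zero $\ba+\bv$, at which the quadratic part is the non-zero form $\frac12\by^TM(\bv)\by$.

Now let $\bv\in\Z_p^n$ be any zero of $Q$. Suppose that $C(\bv)\ne0$. For $\by\in\Z_p^n$ close to $\bv$ with $Q(\by)\ne0$, the polynomial
\[\phi(\ba+t\by)=t^2\big(Q(\by)+tC(\by)\big)\]
has the simple root $t=-Q(\by)/C(\by)\in\Z_p$. This gives a non-singular zero, contrary to our assumption. Hence $C(\bv)=0$, and both points $\ba\pm\bv$ are zeros of $\phi$. They are singular, so $\pm\nabla Q(\bv)+\nabla C(\bv)=\mathbf{0}$ for both signs, that is, $\nabla Q(\bv)=\nabla C(\bv)=\mathbf{0}$.

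By homogeneity, the zeros of $Q$ in $\Q_p^n$ are thus exactly the points of the subspace $W=\{\bv:\nabla Q(\bv)=\mathbf{0}\}$, and $\nabla C$ vanishes on $W$. Since $Q$ has no non-trivial zero on a complement of $W$, the codimension of $W$ is at most $4$. By \eqref{eq.euler}, the quadratic form $\bv^TM(\bx_0)\bv$ vanishes on $W$. Its rank is therefore at most $8$, which contradicts $r(\bx_0)\ge14$.
\end{proof}

\begin{lemma}\label{lem.series}
If $\phi$ satisfies the NCC and $\mathfrak{S}$ converges absolutely, then $\mathfrak{S}>0$.
\end{lemma}

\begin{proof}
The inner sum in the definition of $\mathfrak{S}$ is multiplicative in $q$. So $\mathfrak{S}$ is an absolutely convergent Euler product, and it suffices to show that each factor is positive. By orthogonality the factor at $p$ is $\lim_{k\to\infty}p^{-k(n-1)}\rho(p^k)$, where $\rho(p^k)$ counts the zeros of $\phi$ modulo $p^k$. Take a zero $\ba\in\Z_p^n$ at which some $\partial\phi/\partial x_i$ does not vanish. By Hensel's Lemma there is an integer $k_0$ such that every choice of $x_j\equiv a_j\pmod{p^{k_0}}$ for $j\ne i$ extends to a zero in $\Z_p^n$. Hence $\rho(p^k)\ge p^{(k-k_0)(n-1)}$ for $k\ge k_0$.
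\end{proof}

\section{Synthesis}\label{sec.synthesis}

\subsection{The minor arc contribution}

Let $1\le H\le P^{0.39}$ and $\kappa=H^{3/2}P^{-3}$ as before. By Lemma \ref{lem.meansquare} and Cauchy--Schwarz, the integral of $|S|$ over an interval of length $\kappa/4$ which meets $\Min(H)$ is $\ll\kappa P^{n+\eps}H^{-31/4}$. The circle is covered by $\mathcal{O}(1/\kappa)$ intervals of this length, so
\begin{equation}\label{eq.top}
\int_{\Min(H)}|S(\alpha)|\,d\alpha\ll P^{n+\eps}H^{-31/4}.
\end{equation}
The set $\Maj(2H)$ is a union of $\mathcal{O}(H^6)$ arcs of total length $\ll H^{15/2}P^{-3}=H^6\kappa$. It is therefore covered by $\mathcal{O}(H^6)$ intervals of length $\kappa/4$, so
\begin{equation}\label{eq.dyadic}
\int_{\Maj(2H)\setminus\Maj(H)}|S(\alpha)|\,d\alpha\ll H^6\kappa P^{n+\eps}H^{-31/4}=P^{n-3+\eps}H^{-1/4}.
\end{equation}
Let $H_0$ and $H_1$ be the largest powers of $2$ not exceeding $P^{1/13}$ and $P^{0.39}$, respectively. We sum \eqref{eq.dyadic} over the powers of $2$ with $H_0\le H<H_1$ and use \eqref{eq.top} with $H=H_1$. Since $0.39\cdot\frac{31}4=3.0225>3+\frac1{52}$, the result is
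\begin{equation}\label{eq.minor}
\int_{\Min(H_0)}|S(\alpha)|\,d\alpha\ll P^{n-3-\frac1{52}+\eps}.
\end{equation}

\subsection{Convergence}

Neither $G$ nor $\Omega(H)$ depends on $P$. Given a large integer $H$, we may therefore apply Lemma \ref{lem.major} and \eqref{eq.dyadic} with the auxiliary choice $P=H^{13}$. This gives
\[\int_{\Omega(2H)\setminus\Omega(H)}|G|\ll P^{3-n}\int_{\Maj(2H)\setminus\Maj(H)}|S(\alpha)|\,d\alpha+\frac{H^{12}}{P}\ll H^{-1/4+\eps}.\]
Summing over $H,2H,4H,\dots$, we see that $G$ is integrable over $\Omega$ and that
\begin{equation}\label{eq.tail}
\int_{\Omega\setminus\Omega(H)}|G|\ll H^{-1/4+\eps}.
\end{equation}
On the other hand,
\[\int_\Omega|G|=\Big(\sum_{q,a}q^{-n}|S(q,a)|\Big)\Big(\int_\R|I(\gamma)|\,d\gamma\Big).\]
Neither factor is zero, because $S(1,0)=1$ and $I$ is continuous with $I(0)=2^n$. So both are finite. Thus $\mathfrak{S}$ and $\mathfrak{I}$ converge absolutely, and $\int_\Omega G=\mathfrak{S}\cdot\mathfrak{I}$.

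\subsection{The major arc contribution}

We return to an arbitrary large $P$. Lemma \ref{lem.major} and \eqref{eq.tail} with $H=H_0$ give
\[P^{3-n}\int_{\Maj(H_0)}S(\alpha)\,d\alpha=\int_{\Omega(H_0)}G+\mathcal{O}\Big(\frac{H_0^{12}}{P}\Big)=\mathfrak{S}\cdot\mathfrak{I}+\mathcal{O}\big(P^{-\frac1{52}+\eps}\big).\]
Together with \eqref{eq.minor}, this is the asymptotic formula of Theorem \ref{thm}. The remaining assertions follow from Lemmas \ref{lem.box}, \ref{lem.integral} and \ref{lem.series}. \qed

\end{document}
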